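\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
\Large \bf Pencils of Fano double covers: \\
birational rigidity via resultants
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\begin{quote}\small
We give a short proof of Pukhlikov's theorem on the birational
geometry of ten weakly twisted families of fiber spaces
$V\to\PP^1$ into Fano double hypersurfaces of index 1. The
technique of counting multiplicities is replaced by a local
inequality, obtained by factoring a resultant. No earlier rigidity
theorem is used.

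Bibliography: 18 titles.
\end{quote}

\section*{Introduction}

In the series [1--3] Pukhlikov studied varieties with a pencil of
Fano double hypersurfaces of index 1. The main result of [3]
concerns the families that are least twisted over the base. Here we
prove it by a more elementary method.\vspace{0.3cm}

{\bf 0.1. The varieties and the main result.} We work over $\CC$.
Fix $m\geq 1$ and $l\geq 2$ with $m+l=M+1$, where $M\geq 4$ if
$m\geq 2$, and $M\geq 3$ if $m=1$. A {\it double hypersurface} is a
variety
$$
F=\{f(x)=0,\ w^2=g(x)\}\subset\PP(1^{M+2},l),\qquad
\deg f=m,\quad \deg g=2l.
$$
It is a double cover of $G=\{f=0\}\subset\PP^{M+1}$. Degrees on $F$
are taken with respect to the hyperplane class $H=-K_F$. Set
$d=\deg F=2m$.

Let $X=\PP(\bigoplus_{i=0}^{M+1}{\cal O}_{\PP^1}(a_i))$, where
$0=a_0\leq\dots\leq a_{M+1}$, with tautological class $L_X$ and
fiber class $R$. Let $V$ be the double cover of a smooth divisor
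$Q\sim mL_X+a_QR$, branched over its smooth intersection with
$W\sim 2lL_X+2a_WR$, where $a_Q,a_W\geq 0$. The fibers $F_t$ of
$\pi\colon V\to\PP^1$ are double hypersurfaces. If $L$ is the
pull-back of $L_X$, then $|L|$ is free and
$$
\Pic V=\ZZ L\oplus\ZZ F,\qquad
-K_V=L+\Bigl(2-\sum a_i-a_Q-a_W\Bigr)F.
$$
The {\it type} of $V$ is $((a_*),(a_Q,a_W))$, the zero $a_i$ being
omitted. Unless we say otherwise, $V$ is Zariski general in its
type.

For a movable linear system $\Sigma$, the threshold $c(\Sigma)$ is
the supremum of the $\varepsilon\geq 0$ for which
$\Sigma+\varepsilon K_V$ is pseudoeffective. The virtual threshold
$c_{\rm virt}(\Sigma)$ is the infimum of the thresholds of the strict
transforms of $\Sigma$ on smooth projective models of $V$. The
variety $V$ is {\it birationally superrigid} if
$c_{\rm virt}(\Sigma)=c(\Sigma)$ for all $\Sigma$. The fiber space
$V/\PP^1$ is {\it birationally rigid} if for each $\Sigma$ there is
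$\theta\in\Bir(V/\PP^1)$ with
$c_{\rm virt}(\Sigma)=c(\theta_*\Sigma)$.

A {\it structure} on $V$ is a dominant map $V\dashrightarrow S$,
$0<\dim S<\dim V$, with rationally connected general fiber, up to
birational maps of $S$. It is a {\it Fano structure} if on some
model its general fiber is a Fano variety.

{\bf Theorem 1 ([3, Sec. 1]).} (i) {\it Let $V$ be of type
$((1,1),(1,0))$, $m\geq 2$. Then $V$ is birationally superrigid,
$\pi$ is its only structure, and $\Bir V=\Aut V=\ZZ/2\ZZ$.}

(ii) {\it Let $V$ be of type $((1,1),(0,0))$. Then $V$ is
birationally superrigid and $\Bir V=\Aut V=\ZZ/2\ZZ$. It has exactly
two structures, $\pi$ and the map $\varphi$ given by $|-K_V-F|$, and
no birational self-map takes one to the other. Up to a fiber-wise
isomorphism, exactly one fiber space $\pi^+\colon V^+\to\PP^1$ of
the same type admits a birational map
$\chi\colon V\dashrightarrow V^+$ with $\pi^+\chi=\varphi$.
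Moreover, $(V^+)^+=V$.}

(iii) {\it Let $V$ be of type $((0),(1,0))$ with $m\geq 2$, or of
type $((0),(0,1))$, $((0),(0,0))$ or $((1),(0,0))$. Then $V$ has
infinitely many Fano structures, not all of them in the
$\Bir V$-orbit of $\pi$, and $V/\PP^1$ is not birationally rigid.}

For $m\geq 2$ these are the families 6, 7, 1, 2, 3, 5 of [3]. For
$m=1$ and $a_Q=0$ the divisor $Q$ is a projective subbundle, and we
get the families $1^*$--$4^*$ of pencils of double spaces. Family 4
is treated neither in [3] nor here.\vspace{0.3cm}

{\bf 0.2. The earlier proofs and the present one.} The difficulty
in Theorem 1 is the equality of the thresholds. In [3] it is quoted
from [2, Theorem 2], whose application rests on [1] and [5]. That
proof resolves a maximal singularity by a sequence of blow ups and
counts multiplicities along the resulting graph twice: for the
self-intersection of the system, and for the restriction of its
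horizontal part to a fiber. It also needs estimates at points
infinitely near to the singularities of fibers, which occupy most
of [1]. A second proof, by the linear method, is given in [4] for
$M\geq 6$. It depends on divisorial canonicity of the fibers and
on stronger conditions of general position.

We derive Theorem 1 from one explicit estimate. Let
$\Sigma\subset|-nK_V+bF|$ be movable, $n\geq 1$. General divisors
$D_1,D_2\in\Sigma$ have no common components and, by Bertini's
theorem, contain no fibers. Write
$$
(D_1\circ D_2)=Z^h+\sum_{t\in\PP^1}Z_t,\qquad
\varepsilon_t=\max\Bigl(0,\ \frac{\deg Z_t}{2nd}-n\Bigr),
$$
where $Z^h$ is horizontal and $Z_t$ is supported in $F_t$. For a
prime divisor $E$ over $V$, let $\nu_E$ be its valuation and $a(E)$
its discrepancy.

{\bf Theorem 2.} {\it For a general $V$ of any type and every $E$,}
$$
\nu_E(\Sigma)\leq n\,a(E)+\sum_t\varepsilon_t\,\nu_E(F_t).
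$$

The main step is Proposition 2.1. Its proof uses only the
expression of a resultant through the roots and the order of a
Jacobian determinant. Graphs of blow ups and divisorial canonicity
are not needed. Sec. 1 deduces Theorem 1 from Theorem 2. Sec. 2
proves Theorem 2 from three multiplicity bounds on the fibers, and
Sec. 3 proves these bounds, including the conditions of general
position.\vspace{0.3cm}

{\bf 0.3. Sources and standard facts.} Subtracting fibers from a
movable system goes back to [6,7], and restricting $Z^h$ to a fiber
is the idea of [2]. Projecting the self-intersection to a divisor
was proposed in [8] and carried out in [9, Theorem 1.1] by
degeneration to monomial ideals; this is the closest precedent of
Proposition 2.1. Measuring a discrepancy by contact with roots is
classical on surfaces [10]; see [11] for a recent use on
$\PP^1$-fibrations.

Sec. 3.1 is an affine version of the cone method [8,12].
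Hypertangent divisors on double covers come from [5]. Singular
points of fibers are handled by the linear method of [13] and
[3, Sec. 3], and the auxiliary quadric of Sec. 3.4 has a
counterpart in [4, Sec. 2]. The constructions in Sec. 1.3--1.5
follow [3].

Besides intersection theory [14] and the theorems of Bertini and
Lefschetz, we use the following facts.

(S1) {\it The Noether--Fano criterion} (see [7]). Let
$F\dashrightarrow F'$ be a birational map of smooth Fano varieties
of Picard number 1, and $\Sigma\subset|-nK_F|$ the transform of a
complete very ample system. If $(F,\frac1n\Sigma)$ is canonical,
then the map is an isomorphism.

(S2) Let $C$ be an effective ${\mathbb Q}$-divisor on a smooth
surface $S$, and $\Lambda$ a smooth curve outside its support. If
$(S,C)$ is not log canonical at $x$, then $\mult_xC>1$. If
$(S,C+\Lambda)$ is not log canonical at $x\in\Lambda$, then
$(C\cdot\Lambda)_x>1$ (inversion of adjunction [15]).

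(S3) Let $D$ be an effective divisor on a smooth variety, and $E$ an
exceptional divisor with centre $B$ such that $\nu_E(D)>na(E)$. Then
$\mult_BD>n$. If $\codim B\geq 3$, then for every $o\in B$ and a
general surface section $S\ni o$ the pair $(S,\frac1nD|_S)$ is not
log canonical at $o$. For general $o\in B$ this is inversion of
adjunction [7,15]. It extends to all $o\in B$ because log canonical
thresholds are lower semicontinuous in families [16].

(S4) A general hypersurface of degree $\geq 3$, or complete
intersection of type $(2,e)$ with $e\geq 3$, of dimension $\geq 2$
has no non-trivial projective automorphisms ([17],
[18, Theorem 1.3]).

\section{Birational geometry of the ten families}

In this section we assume Theorem 2 and prove Theorem 1.
\vspace{0.3cm}

{\bf 1.1. The thresholds.} Let $\psi\colon\widetilde V\to V$ be a
birational morphism, with $\widetilde V$ smooth and projective. The
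strict transform of $\Sigma$ satisfies
$$
\widetilde\Sigma+nK_{\widetilde V}\sim
b\,\psi^*F+\sum_E(na(E)-\nu_E(\Sigma))E.
$$
Hence, by Theorem 2,
\begin{equation}\label{adj}
\widetilde\Sigma+nK_{\widetilde V}\sim_{\mathbb Q}
\Bigl(b-\sum\varepsilon_t\Bigr)\psi^*F+
(\mbox{an effective ${\mathbb Q}$-divisor}).
\end{equation}
Suppose that
\begin{equation}\label{depth}
(K_V^2\cdot L^{M-1})\leq 2d.
\end{equation}
Then $(Z^h\cdot L^{M-1})+\sum\deg Z_t\leq 2nd(n+b)$. So either all
$\varepsilon_t$ vanish, or
\begin{equation}\label{sum}
\sum\varepsilon_t\leq b-\frac{(Z^h\cdot L^{M-1})}{2nd}\leq b.
\end{equation}

{\bf Corollary 1.1.} {\it If (\ref{depth}) holds and
$\Sigma\subset|-nK_V+bF|$ is movable with $b\geq 0$, then
$c_{\rm virt}(\Sigma)=c(\Sigma)=n$.}

{\bf Proof.} Restriction to a fiber gives $c(\Sigma)\leq n$, which
settles the case $n=0$. For $n\geq 1$, (\ref{adj}) and (\ref{sum})
give $c_{\rm virt}(\Sigma)\geq n$. Q.E.D.\vspace{0.3cm}

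{\bf 1.2. Maps that take fibers to fibers.}

{\bf Corollary 1.2.} {\it Let $V'\to\PP^1$ be any fiber space whose
general fiber is a smooth Fano variety of Picard number 1. A
birational map $V\dashrightarrow V'$ that takes fibers to fibers is
an isomorphism on a general fiber. In particular,
$\Bir(V/\PP^1)$ is generated by the covering involution.}

{\bf Proof.} By Theorem 2, every pair $(V,\frac1n\Sigma)$ is
canonical outside finitely many fibers. Thus its restriction to a
general fiber is canonical, and (S1) applies. Since $l\geq 2$, the
anticanonical map of $F$ is the cover $F\to G$. An automorphism of
$F$ therefore induces a projective automorphism of $G$ and of the
branch locus, which for a general fiber is trivial by (S4). Q.E.D.

{\bf Lemma 1.1.} {\it Let $G_s\subset\PP^N$, with $s$ running over a
possibly reducible curve, be a family of smooth $M$-dimensional
varieties, each a hypersurface of degree $m$ in an $(M+1)$-plane.
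Assume that their linear spans are pairwise distinct. Then for a
general form $g$ of degree $2l$ on $\PP^N$, the smooth members of the
family of double covers $F_s=\{w^2=g\}\to G_s$ are pairwise
non-isomorphic.}

{\bf Proof.} Fix $s\neq s'$ and $g|_{G_s}$. We may add to $g$ any
multiple of a linear form vanishing on $G_s$ but not on $G_{s'}$.
So $g|_{G_{s'}}$ runs over an affine space of dimension at least
$h^0(G_{s'},{\cal O}(2l-1))\geq\binom{M+3}{3}$. The forms for which
$F_{s'}\cong F_s$ lie in one orbit of the group of linear
automorphisms of the cone over $G_{s'}$. This group has dimension at
most $(M+1)^2$. Hence $F_{s'}\cong F_s$ is a condition of codimension
at least
$$
\binom{M+3}{3}-(M+1)^2=\binom{M+1}{3}\geq 4,
$$
whereas the pair $(s,s')$ depends on two parameters. Q.E.D.
\vspace{0.3cm}

{\bf 1.3. The types $((1,1),(1,0))$ and $((1,1),(0,0))$.} Set
$a=a_Q\in\{0,1\}$, so that $2a<d$. The bundle $X$ has coordinates
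$t_0,t_1$ of class $R$, $y_0,y_1$ of class $L_X-R$, and
$x_0,\dots,x_{M-1}$ of class $L_X$. The sections $x_i$ and $t_iy_j$
map $X$ onto a quadric of rank 4 in $\PP^{M+3}$, and this map is an
embedding outside $\{y_0=y_1=0\}=\PP^{M-1}\times\PP^1$. The equation
of $W$ is a general form in these sections. For $a=0$ so is the
equation of $Q$.

Set $A=L-F$. The base locus $\Delta\subset V$ of the pencil
$\langle y_0,y_1\rangle\subset|A|$ is smooth and irreducible. It is a
double cover of a divisor of bidegree $(m,a)$ in
$\PP^{M-1}\times\PP^1$, so
$$
(\Delta\cdot F\cdot L^{M-2})=d,\qquad(\Delta\cdot L^{M-1})=2a.
$$
As $-K_V=A+(1-a)F$, we get $(K_V^2\cdot L^{M-1})=2a+2(1-a)d$. Thus
(\ref{depth}) holds.

{\bf Lemma 1.2.} {\it If $D\sim\alpha A+\beta F$ is effective, then
$\alpha,\beta\geq 0$.}

{\bf Proof.} Restrict $D$ to a general member $A_0$ of the pencil.
On the smooth variety $A_0$ we have $\Delta\sim A|_{A_0}$. Write
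$D|_{A_0}=j\Delta+D'$, where $j\geq 0$ and the effective divisor $D'$
does not contain $\Delta$. Then
$$
0\leq(D'\cdot F\cdot L^{M-2})=(\alpha-j)d,\qquad
0\leq(D'\cdot\Delta\cdot L^{M-2})=(\alpha-j)(2a-d)+\beta d.
$$
Since $2a<d$, the lemma follows. Q.E.D.

Let $\Sigma\subset|\alpha A+\beta F|$ be movable. If $a=1$, then
$A=-K_V$, and Corollary 1.1 gives
$c_{\rm virt}(\Sigma)=c(\Sigma)=\alpha$.

If $a=0$, exchange $t$ and $y$ in the equations of $V$. This is a
linear involution of the space of equations. So it gives a general
variety $V^+$ of the same type, and $(V^+)^+=V$. The exchange of
coordinates is an isomorphism
$\chi\colon V\setminus\Delta\to V^+\setminus\Delta^+$ which
interchanges the classes $A$ and $F$, so $\pi^+\chi=\varphi$. Being
an isomorphism in codimension 1, it preserves both thresholds. Now
$\alpha A+\beta F=-\alpha K_V+(\beta-\alpha)F$. Apply Corollary 1.1
on $V$ if $\beta\geq\alpha$, and on $V^+$ otherwise. We get
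$$
c_{\rm virt}(\Sigma)=c(\Sigma)=\min(\alpha,\beta).
$$
Thus $V$ is superrigid in both cases.

Given a structure $V\dashrightarrow S$, pull back a very ample system
from $S$. Its virtual threshold is zero, because the fibers are
uniruled. So either $\alpha=0$, or $a=\beta=0$. The structure then
factors through $\pi$ or $\varphi$, respectively, and coincides with
it since its general fiber is irreducible.

Let $\theta\in\Bir V$. It permutes the structures. By Corollary 1.2
it yields an isomorphism of a general fiber of $\pi$ with a fiber of
$\pi$ or, if $a=0$, of $\pi^+$. These fibers lie over the
$(M+1)$-planes of the two rulings of the quadric in $\PP^{M+3}$, so
Lemma 1.1 applies to them. Hence $\theta$ maps a general fiber of
$\pi$ to itself. Therefore
$\Bir V=\Bir(V/\PP^1)=\Aut V=\ZZ/2\ZZ$, and no self-map takes $\pi$ to
$\varphi$.\vspace{0.3cm}

{\bf 1.4. Uniqueness of $V^+$.} Since $V^+$ is general, it is enough
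to prove the following. If $V$ and $V'$ are of type $((1,1),(0,0))$,
with $V$ general and $V'$ arbitrary, then a birational map
$\theta\colon V\dashrightarrow V'$ over $\PP^1$ is an isomorphism.

Let $\Sigma$ be the transform of the free system $|-K_{V'}|$. By
Corollary 1.2 it cuts out $|H|$ on a general fiber. Thus
$\Sigma\subset|-K_V+bF|$, and $Z^h$ has a component outside $\Delta$.
The morphism given by $|L|$ has finite fibers on $V\setminus\Delta$,
so $(Z^h\cdot L^{M-1})>0$.

On a common resolution $\psi\colon\widetilde V\to V$ we have
$\widetilde\Sigma+K_{\widetilde V}\sim\Xi$, where
$\Xi=K_{\widetilde V/V'}$. The divisor $\Xi$ is effective, its
support consists of all divisors exceptional over $V'$, and no
multiple of it moves. As $bF\sim\psi_*\Xi$, we have $b\geq 0$. If
$b>0$, then $\sum\varepsilon_t<b$ by (\ref{sum}), and a multiple of
$\Xi$ moves by (\ref{adj}). So $b=0$ and $\psi_*\Xi=0$, that is,
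$\theta$ contracts no divisors. The Picard numbers being equal,
$\theta$ is an isomorphism in codimension 1. It identifies the ample
classes $-K+F$ of the two varieties, so it is an isomorphism. This
proves (i) and (ii).\vspace{0.3cm}

{\bf 1.5. The non-rigid types.} The group $\Bir(V/\PP^1)$ acts
biregularly by Corollary 1.2. So $V/\PP^1$ is not rigid as soon as
some structure is given by a pencil whose class is big: for such a
pencil $c>0=c_{\rm virt}$.

{\it The types $((0),(1,0))$ and $((1),(0,0))$.} In the first case
$Q=\{t_0f_0+t_1f_1=0\}$, and $V$ is a blow up of a double space $Y$
of index $m+1$. In the second case $X$ is the blow up of $\PP^{M+2}$
along an $M$-plane, and $V$ is a blow up of a double hypersurface $Y$
of index 2. General pencils of hyperplane sections of $Y$ give
infinitely many Fano structures with the big class $L$. In the first
case their fibers have index $m\geq 2$. In the second case, apply
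Lemma 1.1 to the pencil defining $\pi$ and one disjoint from it. In
both cases we obtain a structure whose general fiber is isomorphic
to no fiber of $\pi$. By Corollary 1.2 it is not in the orbit of
$\pi$.

{\it The types $((0),(0,0))$ and $((0),(0,1))$.} Here $V$ has a conic
bundle structure, which is not in the orbit of $\pi$ as its base has
dimension $M$. In the first case $V=F\times\PP^1\to F$. The maps
$t\mapsto ut$, $u\in\CC(F)^*$, take $|F|$ to infinitely many pencils.
In the second case the generic fiber of $V\to G$ is the conic
$w^2=g_{00}t_0^2+2g_{01}t_0t_1+g_{11}t_1^2$. By the Cayley
parametrization, its automorphisms over $\CC(G)$ are Zariski dense in
the connected group $SO_3$. Those preserving $|F|$ commute with
$w\mapsto-w$, so they lie in a proper closed subgroup. Hence the
orbit of $|F|$ is again infinite.

In both cases a pencil of this orbit other than $|F|$ has the same
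degree on the conics as $F$. Its class is therefore $\alpha L+F$ with
$\alpha>0$, which is ample. Q.E.D. for Theorem 1.

\section{Resultants and maximal singularities}

{\bf 2.1. The local inequality.} In this subsection $V$ is any
smooth variety of dimension $M+1$, and $F$ is a prime divisor, smooth
at a point $o$. Let $D_1,D_2$ be effective divisors through $o$ with
no common components, not containing $F$. Write
$(D_1\circ D_2)=Z^h+Z^v$, where $Z^v$ is the part supported in $F$,
and set
$$
\mu_h=\mult_o(Z^h\circ F),\qquad\mu_v=\mult_oZ^v.
$$

{\bf Proposition 2.1.} {\it Let $E$ be a prime divisor over $V$ whose
centre $B$ contains $o$ and is smooth at $o$. Assume that $B$ lies in
$F$ or is transversal to $F$ at $o$, and that
$\codim_F(B\cap F)\geq 3$. Then there are $r_1,r_2\geq 0$ such that}
\begin{align}
\nu_E(D_1)\,\nu_E(D_2)&\leq
r_1\bigl(\mu_hr_2+\mu_v\nu_E(F)\bigr),\label{res}\\
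a(E)&\geq r_1+r_2+\nu_E(F).\label{jac}
\end{align}

{\bf Proof.} {\it Coordinates.} Take analytic coordinates
$(z_1,\dots,z_M,t)$ at $o$ such that $F=\{t=0\}$ and $B$ is a linear
subspace which lies in $F$ or contains the $t$-axis. After a linear
change of the $z_i$, the $z_1$-axis $\Lambda$ and the
$(z_1,z_2)$-plane $\Pi$ form a general flag in $F$. By the assumption
on the codimension, some non-zero linear form in the $z_i$ vanishes
on both $\Pi$ and $B$. Take it for $z_3$.

On a small polydisc, define $D_1,D_2$ by Weierstrass polynomials
$P_1,P_2$ in $z_1$. Let $p$ be the projection forgetting $z_1$. The
divisor of the resultant of $P_1,P_2$ is $p_*Z^h+p_*Z^v$. The cycle
$Z^v$ covers $\{t=0\}$ with degree $(Z^v\cdot\Lambda)_o=\mu_v$. By the
projection formula, $p_*Z^h$ meets the $z_2$-axis with multiplicity
$(Z^h\cdot\Pi)_o=\mu_h$. Therefore
\begin{equation}\label{factor}
\Res(P_1,P_2)=(\mbox{a unit})\cdot t^{\mu_v}P_3,
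\end{equation}
where $P_3$ is a Weierstrass polynomial of degree $\mu_h$ in $z_2$,
with coefficients depending on $z_3,\dots,z_M,t$.

{\it Roots.} Realize $E$ on a smooth model. Near a general point of
$E$ over the polydisc take coordinates $(\tau,u_1,\dots,u_M)$ with
$E=\{\tau=0\}$, and pull all functions back. The discriminants of the
square-free parts of $P_1,P_2,P_3$ vanish there at most on $E$. So
the roots $\alpha_i$ of $P_1$, $\beta_j$ of $P_2$ and $\gamma_k$ of
$P_3$ are holomorphic in $(\tau^{1/N},u)$ for some $N$. Let $\nu$ be
the order in $\tau$ of such a function. It extends $\nu_E$, and
$\nu(z_3)\geq 1$.

Among the $\alpha_i$ and $\beta_j$ choose a root $\xi$ with the
largest value $r_1=\nu(z_1-\xi)$. Among the $\gamma_k$ choose a root
$\eta$ with the largest value $r_2=\nu(z_2-\eta)$; if $\mu_h=0$, take
$\eta=0$.

{\it The resultant.} The order $\nu(\alpha_i-\beta_j)$ is at least the
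smaller of $\nu(z_1-\alpha_i)$ and $\nu(z_1-\beta_j)$, and $r_1$ is at
least the larger. Hence
$$
\nu(z_1-\alpha_i)\,\nu(z_1-\beta_j)\leq r_1\,\nu(\alpha_i-\beta_j).
$$
Sum over $i,j$. Since $\Res(P_1,P_2)=\prod(\alpha_i-\beta_j)$, we get
$\nu(P_1)\nu(P_2)\leq r_1\nu(\Res(P_1,P_2))$. Together with
(\ref{factor}) and $\nu(P_3)\leq\mu_hr_2$ this gives (\ref{res}).

{\it The Jacobian.} Off $E$, the root $\xi$ is locally a function of
$z_2,\dots,z_M,t$, and $\eta$ is locally a function of
$z_3,\dots,z_M,t$. So
$$
dz_1\wedge\dots\wedge dz_M\wedge dt=
d(z_1-\xi)\wedge d(z_2-\eta)\wedge dz_3\wedge\dots\wedge dz_M\wedge dt.
$$
Compare the coefficients of $d\tau\wedge du_1\wedge\dots\wedge du_M$.
On the left the order is $a(E)$. In each term of the determinant on
the right, one function is differentiated by $\tau$, which lowers its
order by at most 1. The others are differentiated by the $u_i$, which
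does not lower the order. Thus
$$
a(E)\geq r_1+r_2+\nu(z_3)+\nu(t)-1,
$$
and (\ref{jac}) follows. Q.E.D.\vspace{0.3cm}

{\bf 2.2. The bounds on the fibers.} We return to the setting of
Theorem 2.

{\bf Proposition 2.2.} {\it Every fiber $F$ of a general $V$ has at
most non-degenerate double points and has the following properties.}

(a) {\it If $B\subset F$ is a closed irreducible subvariety of
codimension 2 containing no singular points of $F$, then
$\mult_BD\leq n$ for all $D\in|nH|$.}

(b) {\it If $o\in F$ is a smooth point and $Y$ is an effective cycle
of codimension $j\in\{1,2\}$ on $F$, then
$\mult_oY\leq 2^j\deg Y/d$.}

(c) {\it Let $o\in F$ be a singular point, $E_F\subset\widetilde F$
the exceptional quadric of its blow up, and $B$ a component of a
hyperplane section of $E_F$. Then every $D\in|nH|$ and its strict
transform $\widetilde D$ satisfy}
$$
\tfrac12\mult_oD+\mult_B\widetilde D\leq 2n.
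$$

The proof occupies Sec. 3.

{\bf Lemma 2.1.} {\it Suppose that $\nu_E(D_1)>na(E)$ and the centre
of $E$ has codimension at least 3 in $V$. Then this centre contains
no singular point of a fiber.}

{\bf Proof.} Suppose that it contains a singular point $o\in F$. Set
$\mu=\mult_oD_1$. By (S3) and (c),
$$
n<\mu\leq\tfrac12\mult_o(D_1|_F)\leq 2n.
$$
Blow up $o$ on $V$. Let $E_V\cong\PP^M$ be the exceptional divisor,
and $D^+$, $S^+$ the strict transforms of $D_1$ and of a general
surface section through $o$. Then $\Lambda=S^+\cap E_V$ is a general
line in $E_V$. Set $C=D^+|_{S^+}$. By (S3), the pair
$(S^+,\frac1nC+(\frac{\mu}{n}-1)\Lambda)$ is not log canonical at some
$x\in\Lambda$. The coefficient of $\Lambda$ lies in $(0,1]$, so (S2)
gives
$$
(C\cdot\Lambda)_x>n,\qquad\mu+\mult_xC>2n.
$$
By the first inequality, $x$ is a general point of a component $\Pi$
of $D^+|_{E_V}$ of multiplicity greater than $n$. This divisor has
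degree $\mu\leq 2n$, so $\Pi$ is a hyperplane. As $S^+$ is transversal
to $\Pi$ at $x$, the second inequality says that the total transform
of $D_1$ has multiplicity greater than $2n$ along $\Pi$. The same then
holds for the total transform of $D_1|_F$ on $\widetilde F$ along
$\Pi\cap E_F$. This contradicts (c). Q.E.D.\vspace{0.3cm}

{\bf 2.3. Proof of Theorem 2.} We may assume that
$\nu_E(\Sigma)>na(E)$. Then the centre $B$ of $E$ has codimension at
least 2, and $\mult_BD_1>n$. Let $F=F_t$ be the fiber containing $B$,
or a general fiber if $B$ is horizontal.

If $\codim_VB=2$, then $B\cap F$ contains a subvariety of codimension
2 in $F$ that misses the finitely many singular points of $F$. This
contradicts (a). So $\codim_VB\geq 3$, and by Lemma 2.1 the fiber $F$
is smooth along $B\cap F$. Using (a) again, we get
$\codim_F(B\cap F)\geq 3$.

Apply Proposition 2.1 at a general point $o\in B\cap F$. The cycle
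$(Z^h\circ F)$ has degree $n^2d$, so (b) gives
$$
\mu_h\leq 4n^2,\qquad\mu_v\leq\frac{2\deg Z_t}{d}\leq
4n(n+\varepsilon_t).
$$
By (\ref{res}), the inequality of the means and (\ref{jac}),
\begin{align*}
\nu_E(\Sigma)&\leq
2\sqrt{nr_1\bigl(nr_2+(n+\varepsilon_t)\nu_E(F)\bigr)}\\
&\leq nr_1+nr_2+(n+\varepsilon_t)\nu_E(F)
\ \leq\ na(E)+\varepsilon_t\nu_E(F).
\end{align*}
Q.E.D. for Theorem 2.

\section{Multiplicities on the fibers}

In this section we prove Proposition 2.2.\vspace{0.3cm}

{\bf 3.1. Proof of (a).} Let $\widehat B\subset\widehat F$ be the
affine cones. The cone $\widehat F$ is given in a vector space by $k$
equations, where $k=2$ for $m\geq 2$ and $k=1$ for $m=1$. In both
cases $\dim\widehat B=M-1>k$. Let $D$ be given by a weighted form $s$
of degree $n$, and suppose that $\mult_BD>n$.

Fix $y\in\widehat F$ with $s(y)\neq 0$. The set
$\{x\in\widehat B\mid x+y\in\widehat F\}$ contains $0$ and is cut out
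on $\widehat B$ by $k$ equations. So it contains an irreducible affine
curve $\Gamma\ni 0$. Write a non-zero $x\in\Gamma$ as
$\lambda^{-1}\cdot x_0$, where $\lambda>0$, the dot is the weighted
action, and $x_0\in\widehat B$ lies on the unit sphere. Then
$$
s(x+y)=\lambda^{-n}s(x_0+\lambda\cdot y).
$$
As $x\to\infty$ we have $\lambda\to 0$, and the points $x_0$ and
$x_0+\lambda\cdot y$ of $\widehat F$ are at distance $O(\lambda)$. The
point $x_0$ stays in a compact set along which $\widehat F$ is smooth
and $s|_{\widehat F}$ vanishes to order at least $n+1$. Hence
$s(x+y)=O(\lambda)$. A regular function on $\Gamma$ that tends to zero
at infinity is zero. This contradicts $s(y)\neq 0$. Q.E.D.
\vspace{0.3cm}

{\bf 3.2. General position.} Let $o\in F$, and take affine
coordinates $z$ on $\PP^{M+1}$ centred at the image $p$ of $o$. Write
$f=f_1+\dots+f_m$ and $g=g_0+\dots+g_{2l}$ as sums of homogeneous
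parts. If $g_0\neq 0$, let $h_0+h_1+\dots$ be the Taylor series of the
branch of $\sqrt g$ with $h_0=w(o)$. Consider two series of functions
on $F$:
$$
f_1+\dots+f_k\quad(1\leq k<m),\qquad
w-h_0-\dots-h_k\quad(l\leq k<2l).
$$
Each is a section of $kH$ vanishing at $o$ to order at least $k+1$.
Their terms of order $k+1$ are $-f_{k+1}$ and $h_{k+1}$. We
distinguish four cases, and choose a list of functions in each.

\begin{itemize}
\item[I.] $g_0\neq 0$, $f_1\neq 0$. The point $o$ is smooth. Take both
series.
\item[II.] $g_0=0$, and $f_1,g_1$ are independent. The point $o$ is
smooth. Take the first series and the function $g_1$, for which $k=1$
and the term of order 2 is $w^2-g_2$.
\item[III.] $g_0\neq 0$, $f_1=0$. The tangent cone is $\{f_2=0\}$. Take
both series, omitting $f_1$.
\item[IV.] $g_0=0$, $f_1\neq 0$, $g_1=cf_1$. The tangent cone is
$\{f_1=0,\ w^2=q\}$, where $q=g_2-cf_2$. Take the first series.
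\end{itemize}

Number the chosen functions $\tau_1,\tau_2,\dots$ so that their
degrees satisfy $k_1\leq k_2\leq\dots$. Let $T_i\in|k_iH|$ be their
divisors and $\phi_i$ their terms of order $k_i+1$. Set
$\rho_i=(k_i+1)/k_i$. In each case the product telescopes:
\begin{equation}\label{prod}
\mult_oF\cdot\prod\rho_i=d.
\end{equation}
For $m\geq 2$ we impose the following conditions.

\begin{itemize}
\item[I.] The sequence $\phi_1,\dots,\phi_{M-1}$ (all forms but the
last) is regular on $\{f_1=0\}$.
\item[II.] The sequence $f_2,\dots,f_m$ is regular on $\{f_1=g_1=0\}$.
\item[III.] The form $f_2$ is non-degenerate, the sequence
$f_2,\phi_1,\dots,\phi_{M-1}$ is regular, and
$\{f_2=\phi_1=\phi_2=0\}\subset\PP^M$ is smooth.
\item[IV.] On $\{f_1=0\}$, the form $q$ is non-degenerate, every
non-trivial linear combination of $q$ and $f_2$ has rank at least 2,
and $f_2,\dots,f_m$ define a smooth complete intersection in
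$\PP^{M-1}$.
\end{itemize}

For $m=1$ we only ask that $f\neq 0$, which rules out case III, and
that $q$ be non-degenerate in case IV.

{\bf Lemma 3.1.} {\it For a general $V$, every point of every fiber
belongs to one of the cases I--IV and satisfies the corresponding
condition.}

{\bf Proof.} Restricting the equations of $V$ to a fiber is a
surjective linear map. So it suffices to show that the bad pairs
$(f,g)$ have codimension at least 2. We may discard the pairs with
$f=0$. It then suffices to show that the pairs which are bad over a
fixed $p\in\PP^{M+1}$ have codimension at least $M+3$.

The remaining case $f(p)=g_0=0$, $f_1=0$ has codimension $M+3$. Cases
III and IV define irreducible sets of codimension $M+2$, on which our
conditions are open and non-empty. Here and below we use
$h_0,\dots,h_{2l}$ as independent parameters in place of
$g_0,\dots,g_{2l}$ when $g_0\neq 0$.

Cases I and II have codimension 1 and 2. Their conditions concern at
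most $r$ arbitrary forms on $\PP^r$, where $r=M-1$ and $r=M-2$,
respectively; note that $r\geq 2$. Among the degrees
$e_1\leq e_2\leq\dots$ of these forms, the least value 2 occurs once
and every other value at most twice, so $e_i\geq(i+3)/2$. We must show
that non-regular sequences have codimension at least $r+3$.

Let regularity first fail at the $i$-th form. It vanishes on a
component $Y$, of dimension $r+1-i$, of the zero set of the previous
forms. An irreducible variety whose linear span has dimension at least
$j$ imposes at least $je+1$ conditions on forms of degree $e$. (Apply
repeatedly the inequality $\dim UU'\geq\dim U+\dim U'-1$ for subspaces
of a function field.) If $Y$ is not a line, take $j=\max(2,r+1-i)$.
Then
$$
je_i+1\geq j+i+2\geq r+3.
$$
If $Y$ is a line, then $i=r$ and all $r$ forms vanish on a common
line. This has codimension at least
$\sum(e_i+1)-2(r-1)\geq 2r+1\geq r+3$. Q.E.D.\vspace{0.3cm}

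{\bf 3.3. Proof of (b).} The system $|H|$ defines a finite morphism,
so $\mult_oY\leq\deg Y$ for every subvariety $Y\subset F$. For $m=1$
we have $d=2$, and this proves (b). Let $m\geq 2$.

For an irreducible $Y\ni o$ set
$\delta_i=\dim_o(Y\cap T_1\cap\dots\cap T_i)$ and $\delta_0=\dim Y$.
Call the index $i$ {\it idle} if $\delta_i=\delta_{i-1}$; otherwise
$\delta_i=\delta_{i-1}-1$.

{\bf Lemma 3.2.} {\it In each of the cases I--IV,}
$$
d\cdot\frac{\mult_oY}{\deg Y}\leq
\mult_oF\cdot\prod_{i\ {\rm idle}}\rho_i.
$$

{\bf Proof.} The sums $\sum_{j\leq i}u_j\tau_j$, where $u_j$ is a form
of degree $k_i-k_j$ in $z$, make up a subsystem of $|k_iH|$ of order
at least $k_i+1$ at $o$. Near $o$ its base set is
$T_1\cap\dots\cap T_i$.

Start with $Y'=Y$ and run through the non-idle indices in increasing
order. At the index $i$, the irreducible variety $Y'\subset Y$
contains $o$ and has dimension $\delta_{i-1}>\delta_i$, so it is not
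in that base set. Intersect it with a general member of the
subsystem, and replace $Y'$ by a component with the largest ratio
$\mult_o/\deg$. This multiplies the ratio by at least $\rho_i$. At the
end the ratio is at most 1, and (\ref{prod}) gives the lemma. Q.E.D.

If $Y$ has codimension $j$ and $T_1\cap\dots\cap T_i$ has codimension
$i$ at $o$, then at most $j$ of the first $i$ indices are idle. By
Lemma 3.1 this applies to the first $M-1$ indices in case I, and to
all indices in the other cases.

In case II, (b) follows because all $\rho_i\leq 2$. In case I we have
$\rho_1=2$, $\rho_i\leq\frac32$ for $i\geq 2$, and
$\rho_M\leq\frac43$. For $j=2$, Lemma 3.2 gives the bound
$2\cdot\frac32\cdot\frac43=4$. For $j=1$ and $Y\not\subset T_1$ the
index 1 is not idle, and the bound is $\frac32\cdot\frac43=2$.

Finally, every member of $|H|$ is a prime divisor. Indeed, a general
member is smooth of dimension at least 3 and has Picard group $\ZZ H$,
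so the degree of every Weil divisor on $F$ is divisible by $d$. Thus a
prime divisor $Y\subset T_1$ equals $T_1$, which has degree $d$ and
multiplicity 2. Q.E.D. for (b).\vspace{0.3cm}

{\bf 3.4. Proof of (c).} Set $\mu=\frac12\mult_oD$ and
$\beta=\mult_B\widetilde D$. The divisor $\widetilde D$ cuts out on
$E_F$ a divisor of class ${\cal O}(\mu)$, so $\beta\leq\mu$. For $m=1$
we get $\mu+\beta\leq\mult_oD\leq\deg D=2n$.

Let $m\geq 2$. Then $B$ is a whole hyperplane section, of degree 2. By
linearity we may assume that $D$ is a prime divisor through $o$, with
$n=\deg D/d$. Let $P\not\supset D$ be given by a function of order $j$
at $o$ whose leading form vanishes on $B$. The intersection of the
strict transforms of $D$ and $P$ contains $B$ with multiplicity at
least $\beta$. Hence
\begin{equation}\label{cut}
\mult_o(D\circ P)\geq 2j\mu+2\beta.
\end{equation}

{\it Case III.} Let $B$ be cut out by a linear form $\lambda(z)$, and
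set $P=\{\lambda=0\}\in|H|$. If $D=P$, then $\mu=\beta=n=1$. Otherwise
let $Y\ni o$ be a component of $(D\circ P)$. It has at most two idle
indices. If they were 1 and 2, then the projectivized tangent cone of
$Y$ would be the irreducible complete intersection
$\{f_2=\phi_1=\phi_2=0\}$, which does not lie in $\{\lambda=0\}$. As
$k_1\geq 2$ and $k_3\geq 3$, Lemma 3.2 gives
$$
d\cdot\frac{\mult_oY}{\deg Y}\leq 2\rho_1\rho_3\leq 4.
$$
By (\ref{cut}), $2\mu+2\beta\leq 4n$.

{\it Case IV.} Let $B$ be given by $\gamma w=\lambda(z)$, where
$\gamma\in\CC$. The quadratic form $\omega=\gamma^2q-\lambda^2$
vanishes on $B$. By the condition on ranks, $\omega\notin\CC f_2$ on
$\{f_1=0\}$. The complete intersection $\{f_2=\dots=f_m=0\}$ in
$\PP^{M-1}$ is smooth of dimension $l-1\geq 1$. So it is irreducible
and lies on no quadric other than $\{f_2=0\}$. Therefore
$\omega,f_2,\dots,f_m$ is a regular sequence on the tangent cone of
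$F$. In particular, $f_2$ does not vanish on $B$.

If $D=T_1$, then $n=1$, $\mu=2$ and $\beta=0$. Let $D\neq T_1$. For
$m=2$ the divisor $D$ has no idle indices, and Lemma 3.2 gives
$\beta\leq\mu\leq n$.

For $m\geq 3$, let $P$ be a general member of the pencil
$\langle\omega,\tau_2\rangle\subset|2H|$. Its leading form is
$\omega$. The set $\{\omega=\tau_1=\tau_2=0\}$ has codimension 3 at
$o$, so $P$ contains no component of $D\cap T_1$ through $o$. Hence
$P\not\supset D$, and no component $Y\ni o$ of $(D\circ P)$ lies in
$T_1$. Such a $Y$ is a divisor in $P$, and
$P\cap T_1\cap\dots\cap T_{m-1}$ has codimension $m-1$ in $P$ at $o$.
So $Y$ has at most one idle index, and it is not 1. By Lemma 3.2,
$$
d\cdot\frac{\mult_oY}{\deg Y}\leq 2\cdot\frac32=3.
$$
Since $\deg(D\circ P)=2nd$, the inequality (\ref{cut}) gives
$$
3(\mu+\beta)\leq 4\mu+2\beta\leq 6n.
$$
This proves Proposition 2.2, and with it Theorems 2 and 1.

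\section*{References}
{\small
\begin{enumerate}
\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. I. Sbornik: Mathematics {\bf 195} (2004), no. 7,
1039--1071.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. II. Sbornik: Mathematics {\bf 195} (2004), no. 11,
1665--1702.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. III. Sbornik: Mathematics {\bf 197} (2006), no. 3,
335--368; arXiv:math/0510168.

\item Pukhlikov A.V., Birational geometry of Fano double covers.
Sbornik: Mathematics {\bf 199} (2008), no. 8, 1225--1250.

\item Pukhlikov A.V., Birationally rigid Fano double hypersurfaces.
Sbornik: Mathematics {\bf 191} (2000), no. 6, 883--908.

\item Pukhlikov A.V., Birational automorphisms of three-dimensional
algebraic varieties with a pencil of del Pezzo surfaces. Izvestiya:
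Mathematics {\bf 62} (1998), no. 1, 115--155.

\item Corti A., Singularities of linear systems and 3-fold birational
geometry. In: Explicit Birational Geometry of 3-folds, London Math.
Soc. Lecture Note Ser. {\bf 281} (2000), 259--312.

\item Pukhlikov A.V., Birationally rigid Fano hypersurfaces.
Izvestiya: Mathematics {\bf 66} (2002), no. 6, 1243--1269.

\item de Fernex T., Ein L. and Musta\c{t}\u{a} M., Bounds for log
canonical thresholds with applications to birational rigidity. Math.
Res. Lett. {\bf 10} (2003), 219--236.

\item Favre C. and Jonsson M., The Valuative Tree. Lecture Notes in
Math. {\bf 1853}, Springer, 2004.

\item Jiao J., Boundedness of minimal modifications.
arXiv:2610.05638.

\item Suzuki F., Birational rigidity of complete intersections.
arXiv:1507.00285.

\item Pukhlikov A.V., Birational geometry of Fano direct products.
Izvestiya: Mathematics {\bf 69} (2005), no. 6, 1225--1255.

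\item Fulton W., Intersection Theory. Springer, 1984.

\item Koll\'ar J. et al., Flips and Abundance for Algebraic
Threefolds. Ast\'erisque {\bf 211} (1992).

\item Demailly J.-P. and Koll\'ar J., Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds. Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 525--556.

\item Matsumura H. and Monsky P., On the automorphisms of
hypersurfaces. J. Math. Kyoto Univ. {\bf 3} (1964), 347--361.

\item Chen X., Pan X. and Zhang D., Automorphism and cohomology II:
complete intersections. arXiv:1511.07906.
\end{enumerate}
}

\end{document}
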